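\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{The Pearcey determinant in the whole range\\ of the thinning parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^\Pe_{s,\rho}$ be the Pearcey operator on $L^2(-s,s)$. We find the asymptotics of $\ln\det(I-\gamma K^\Pe_{s,\rho})$ as $s\to+\infty$ with an error that tends to zero uniformly for all $\gamma\in[0,1]$. This describes the transition between the thinned and the unthinned process, constant terms included. In particular, the constant in the large gap asymptotics for $\gamma=1$ is $2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3$. We prove the corresponding results for the hard edge Pearcey determinant as well.
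\end{abstract}

\tableofcontents

\section{Introduction}

The Pearcey process describes the eigenvalues of large Hermitian random matrices near a cubic root zero of the limiting density \cite{BK,BH,TW}. It is the determinantal process with kernel
\begin{equation}\label{Pe}
K^\Pe(x,y)=\frac{\mathcal P(x)\mathcal Q''(y)-\mathcal P'(x)\mathcal Q'(y)+\mathcal P''(x)\mathcal Q(y)-\rho\mathcal P(x)\mathcal Q(y)}{x-y},\qquad\rho\in\R,
\end{equation}
where
\[
\mathcal P(x)=\frac1{2\pi}\int_\R e^{-\frac14w^4-\frac\rho2w^2+iwx}dw,\qquad
\mathcal Q(y)=\frac1{2\pi}\int_\Sigma e^{\frac14w^4+\frac\rho2w^2+iwy}dw.
\]
Here $\Sigma$ is made of the incoming rays $\arg w=\frac\pi4,\frac{5\pi}4$ and the outgoing rays $\arg w=\frac{3\pi}4,\frac{7\pi}4$. Let $K^\Pe_{s,\rho}$ be the operator with this kernel on $L^2(-s,s)$, and put
\[
F(s;\gamma,\rho)=\ln\det(I-\gamma K^\Pe_{s,\rho}),\qquad v=-\ln(1-\gamma)\in[0,\infty],\qquad\nu=\frac v{2\pi}.
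\]
Then $e^F$ is the probability that $(-s,s)$ is empty after each particle has been kept independently with probability $\gamma$.

Dai, Xu and Zhang \cite{DXZ2} proved that, for $\gamma$ in a compact subset of $[0,1)$,
\begin{equation}\label{old1}
F=-\frac{3\sqrt3}2\nu s^{\frac43}+\sqrt3\rho\nu s^{\frac23}+2\nu^2\ln\Big(\frac92s^{\frac43}\Big)+2\ln\big(G(1+i\nu)G(1-i\nu)\big)+O(s^{-\frac23}),
\end{equation}
where $G$ is the Barnes function. For $\gamma=1$ they showed in \cite{DXZ1} that
\begin{equation}\label{old2}
F=F_\infty(s,\rho)+C+O(s^{-\frac23}),\qquad
F_\infty=-\frac{9s^{\frac83}}{2^{\frac{17}3}}+\frac{\rho s^2}4-\frac{\rho^2s^{\frac43}}{2^{\frac{10}3}}-\frac29\ln s+\frac{\rho^4}{216},
\end{equation}
with an unknown absolute constant $C$. These papers leave open both the value of $C$ and the passage from \eqref{old1} to \eqref{old2}. Charlier and Moreillon \cite{CM} extended \eqref{old1} to several intervals. The hard edge Pearcey process is treated in \cite{DXZ3} for fixed $\gamma<1$, and by Yao and Zhang \cite{YZ} for $\gamma=1$, again without the constant. Transitions of this type have been studied for the sine kernel by Bothner, Deift, Its and Krasovsky \cite{BDIK1,BDIK2} and for the Airy kernel by Bothner \cite{Bo}. We follow these works in separating an elliptic region from a region where the particles enter one at a time.

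In this paper we solve both problems. The proof does not use the $3\times3$ Riemann--Hilbert (RH) problem of \cite{DXZ1,DXZ2}. The even and odd parts of \eqref{Pe} are hard edge Pearcey kernels (Liechty and Wang \cite{LW}), and these lead to $2\times2$ RH problems, as in Girotti \cite{Gi} and Bertola and Cafasso \cite{BC}. We analyse the $2\times2$ problem only when a certain period, the approximate number of particles in the interval, is an integer. The global parametrix is then algebraic, and the analysis can be made uniform. The other values of $\gamma$ are recovered from the fact that the determinant is the generating function of an integer-valued random variable. That theta functions come from summing over particle numbers is an idea of Bonnet, David and Eynard \cite{BDE}.

\section{Statement of results}

\subsection{Even and odd parts}

Let $V(w)=\frac14w^2-\frac\rho2w$. Let $B$ be a simple counterclockwise loop that leaves $0$ into the third quadrant, crosses the positive axis and returns to $0$ through the second quadrant, not tangentially to the imaginary axis. Let $A$ be an upward vertical line to the right of $B$. For $\alpha>-1$ and $u,u'>0$ set
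\begin{equation}\label{Ka}
K_\alpha(u,u')=\frac1{(2\pi i)^2}\int_Adw\int_Bdw'\,\frac{e^{V(w)-u/w}}{e^{V(w')-u'/w'}}\Big(\frac{w'}w\Big)^\alpha\frac1{ww'(w-w')},
\end{equation}
with principal branches, and let $D_\alpha=D_\alpha(v)=\det(I-\gamma K_\alpha)_{L^2(0,s^2/2)}$. In the variables $-\sqrt2/w$ and $-\sqrt2/w'$, formula \eqref{Ka} is the hard edge Pearcey kernel of \cite{KMW,DXZ3}, with parameter $\rho/\sqrt2$ and with lengths divided by $\sqrt2$. It is the correlation kernel of a point process, so
\begin{equation}\label{prob}
D_\alpha(v)=\sum_{n\ge0}P_ne^{-nv},
\end{equation}
where $P_n\ge0$ is the probability of finding $n$ points in the interval. We shall check in Section \ref{sec:RH} that
\begin{equation}\label{fact}
F(s;\gamma,\rho)=\ln D_{-1/2}+\ln D_{1/2}.
\end{equation}

\subsection{A family of elliptic curves}

Put $t=s^{4/3}$, $\epsilon=(\hat\rho,\hat\alpha)=(\rho t^{-1/2},\alpha t^{-1})$ and
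\[
\phi(z)=t\Big(\frac{z^2}4-\frac{\hat\rho z}2-\frac1{2z}-\hat\alpha\ln z\Big),\qquad U(z)=\Big(\frac{2z\phi'(z)}t\Big)^2.
\]
For $p>0$ define a monic quartic polynomial $Q$ by
\[
(z+p)^2Q(z)=z^2\big(U(z)-U(-p)-U'(-p)(z+p)\big).
\]
By Lemma \ref{lem:curve} below, for large $t$ there is an interval $(p_c,p_0)$ close to $(2^{-1/6},1)$ on which $Q$ has two distinct zeros $a,b$ in the upper half plane $\HH$. Cut the plane along an arc in $\HH$ from $b$ to $a$ and along its conjugate. Take $\sqrt Q>0$ on $\R$, and set
\begin{equation}\label{periods}
h'(z)=\frac{t(z+p)\sqrt{Q(z)}}{2z^2},\qquad v=\frac12\int_\R(\phi'-h')\,dx,\qquad k=\frac1\pi\Im\int_1^bh'\,dz,
\end{equation}
where the last path lies in $\HH$ and avoids the cut. By the same lemma, the second equation determines $p$ for every $v$ in an interval $(0,v_c)$. With $q=(h')^2$ and $\varkappa=|a-b|/|a-\bar b|$, define the following functions of $v$:
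\begin{align*}
W_0&=-\int_0^vk\,dv,\\
W_1&=2\zeta'(-1)+\frac23\ln2-\frac1{24}\ln\Big(|q'(a)q'(b)|\,|a-b|^6(1-\varkappa^2)^3\Big),\\
\Theta&=\frac{\sum_{j\in\mathbb Z}e^{-\Delta(j-k)^2/2}}{\sum_{j\in\mathbb Z}e^{-\Delta j^2/2}},\qquad\text{where }\Delta=\frac{2\pi\mathrm K(\varkappa)}{\mathrm K(\sqrt{1-\varkappa^2})},\\
\mathcal G&=\ln\big(G(1+i\nu)G(1-i\nu)\big)+\nu^2\ln\nu-\frac32\nu^2+\frac16\ln\nu-2\zeta'(-1).
\end{align*}
Here $\mathrm K$ is the complete elliptic integral of the first kind, and $\zeta$ is the Riemann zeta function. All four functions are symmetric in $a$ and $b$. The function $W_1$ is a variant of the genus one free energy of two-cut matrix models \cite{Ch}. By the asymptotics of $G$, we have $\mathcal G\to0$ as $v\to\infty$. We write
\[
\mathcal W_\alpha=W_0+W_1+\ln\Theta+\mathcal G .
\]
The end of the transition is described by the explicit quantities
\begin{gather*}
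v_*=\frac{3\sqrt3}{2^{7/3}}t-\frac{\sqrt3}{2^{7/6}}\rho t^{\frac12}+\frac{\sqrt3}{24}\rho^2,\qquad
X=2^{\frac23}3^{\frac52}t,\qquad \Xi=(\sqrt2+\sqrt3)\sqrt{2+\sqrt3},\\
\mu_j(\alpha)=\frac{j!}{\sqrt{2\pi}}\,X^{-j-\frac12}\,\Xi^{-\alpha}e^{v_*},\qquad j=0,1,2,\dots
\end{gather*}

\subsection{Uniform large gap asymptotics}

Throughout, $s\to+\infty$, $\alpha$ is fixed, and all estimates are uniform for $\rho$ in compact subsets of $\R$. The two ranges in the following theorem overlap and cover every $\gamma\in(0,1]$. For $\gamma=0$ we have $F=0$.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(a)] Uniformly for $0<v\le v_*-(\ln t)^{3/2}$,
\[
F(s;\gamma,\rho)=\mathcal W_{-1/2}+\mathcal W_{1/2}+o(1).
\]
\item[\rm(b)] Uniformly for $v_*-2(\ln t)^{3/2}\le v\le\infty$,
\[
F(s;\gamma,\rho)=F_\infty(s,\rho)+C+\sum_{\alpha=\pm1/2}\ \sum_{0\le j\le\ln t}\ln\big(1+(1-\gamma)\mu_j(\alpha)\big)+o(1).
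\]
\end{itemize}
The constant here, and hence in \eqref{old2}, is
\[
C=2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3=-0.30214\ldots
\]
\end{theorem}

We do not claim a rate for the uniform error. By \eqref{fact}, Theorem \ref{main} is the sum of the cases $\alpha=\pm\frac12$ of the next result. Put $C_0=\zeta'(-1)+\frac5{18}\ln2-\frac1{12}\ln3$ and
\[
W_*=-\frac{9t^2}{2^{20/3}}+\frac{\rho t^{3/2}}8-\frac{\rho^2t}{2^{13/3}}+\frac{\rho^4}{432}+\frac{3\alpha}{16}\Big(2^{\frac13}t^{\frac12}-\frac{2\rho}3\Big)^2-\frac{\alpha^2}2\ln2 .
\]

\begin{theorem}\label{hard}
Let $\alpha>-1$. Uniformly in the range {\rm(a)} of Theorem \ref{main} we have $\ln D_\alpha=\mathcal W_\alpha+o(1)$. Uniformly in the range {\rm(b)},
\begin{equation}\label{hardb}
\ln D_\alpha=W_*-\frac1{12}\ln t+C_0+\sum_{0\le j\le\ln t}\ln\big(1+e^{-v}\mu_j(\alpha)\big)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
For $\gamma=1$, the terms of \eqref{hardb} involving powers of $t$ or $\rho$ agree with those in the arXiv version of \cite[Theorem 1.1]{YZ}. The logarithmic term there reads $-\frac{12\alpha^2+1}{48}\ln t$ in our variables, which agrees with ours only in the Pearcey cases $\alpha=\pm\frac12$. A formal check supports \eqref{hardb}. Determinants of the form \eqref{T} below obey the Toda equation $D_{\alpha+1}D_{\alpha-1}/D_\alpha^2=1-4\partial_\rho\partial_{s^2}\ln D_\alpha$. The term $\rho s^2/8$ makes the right side tend to $\frac12$. This matches the term $-\frac{\alpha^2}2\ln2$ and leaves no room for $\alpha^2\ln t$. Neither this check nor \cite{YZ} is used below.
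\end{remark}

\subsection{Applications}

Let $\mathcal N(s)$ be the number of points of the Pearcey process in $(-s,s)$.

\begin{corollary}\label{cor}
Formula \eqref{old1} remains valid, with error $o(1)$, whenever $v=o(s^{1/3})$. Moreover, for fixed $n\ge0$,
\begin{align*}
\mathbb P(\mathcal N(s)=2n)&\sim e^{F_\infty+C}\,(2\pi)^{-n}G(n+1)^2X^{-n^2}e^{2nv_*},\\
\mathbb P(\mathcal N(s)=2n+1)&\sim\big(\mu_n(-\tfrac12)+\mu_n(\tfrac12)\big)\,\mathbb P(\mathcal N(s)=2n).
\end{align*}
\end{corollary}

The proofs start from the known asymptotics for bounded $v$. In our variables, \cite[Theorem 2.2]{DXZ3} states that, for $\alpha>-1$ and uniformly for $v$ in bounded sets,
\begin{equation}\label{anchor}
\ln D_\alpha=-k_*v+\nu^2\ln\frac{9t}2+\ln\big(G(1+i\nu)G(1-i\nu)\big)+O(t^{-\frac12}),\quad
k_*=\frac{3\sqrt3}{8\pi}t-\frac{\sqrt3}{4\pi}\rho t^{\frac12}-\frac\alpha3 .
\end{equation}
Section \ref{sec:RH} sets up the RH problem, and Section \ref{sec:g} studies the curve. Sections \ref{sec:int} and \ref{sec:one} contain the asymptotic analysis for integer $k$ and for $\gamma=1$. The results are assembled in Section \ref{sec:proofs}.

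\section{An RH formulation}\label{sec:RH}

\subsection{Factorization of the Pearcey determinant}

The identities \eqref{parity} below are those of \cite[Proposition 1.2]{LW}. We verify them in our normalization. For $x,y>0$ put
\[
\mathsf f_j(x)=\frac1{2\pi i}\int_Ae^{V(w)-\frac{x^2}{2w}}w^{j-\frac12}dw,\qquad
\mathsf g_j(y)=\frac1{2\pi i}\int_Be^{-V(w)+\frac{y^2}{2w}}w^{j-\frac12}dw.
\]
Differentiation and integration by parts give
\begin{align*}
\mathsf f_j'&=-x\mathsf f_{j-1},&\mathsf f_1&=\rho\mathsf f_0-\mathsf f_0'',&\mathsf f_2&=\rho\mathsf f_1-\mathsf f_0+x\mathsf f_0',\\
\mathsf g_j'&=y\mathsf g_{j-1},&\mathsf g_1&=\rho\mathsf g_0-\mathsf g_0'',&\mathsf g_2&=\rho\mathsf g_1+\mathsf g_0-y\mathsf g_0'.
\end{align*}
Two Gaussian integrations show that $\mathsf f_0=\sqrt2e^{-\rho^2/4}\mathcal P$. The functions $\mathsf g_0$ and $\mathcal Q$ both solve $f'''=\rho f'-yf$. The substitution $w\mapsto y^2w$ shows that $\mathsf g_0$ extends to an odd entire function with $\mathsf g_0'(0)=\sqrt{2/\pi}$. Since $\mathcal Q$ is odd and $\mathcal Q'(0)=\pi^{-1/2}e^{-\rho^2/4}$, we get $\mathsf g_0=\sqrt2e^{\rho^2/4}\mathcal Q$.

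Integration by parts in $1/w$ and $1/w'$ shows that multiplying \eqref{Ka} by $u-u'$ replaces the factor $(w-w')^{-1}$ by $\alpha+\frac\rho2(w+w')-\frac12(w^2+ww'+w'^2)$. The relations above then yield
\begin{equation}\label{parity}
\begin{aligned}
yK_{-1/2}(x^2/2,y^2/2)&=K^\Pe(x,y)+K^\Pe(x,-y),\\
xK_{1/2}(x^2/2,y^2/2)&=K^\Pe(x,y)-K^\Pe(x,-y).
\end{aligned}
\end{equation}
As $K^\Pe(-x,-y)=K^\Pe(x,y)$, splitting $L^2(-s,s)$ into even and odd functions proves \eqref{fact}.

\subsection{A $2\times2$ RH problem and a differential identity}

In $\tr K_\alpha^m$, perform the integrations over $(0,s^2/2)$ first. Each gives
\[
\int_0^{s^2/2}e^{u/w'-u/w}du=\frac{ww'}{w-w'}\Big(e^{\frac{s^2}{2w'}-\frac{s^2}{2w}}-1\Big).
\]
The term $-1$ contributes nothing, because the resulting integrand in $w'$ is analytic inside $B$ and is $O(|w'|^\alpha)$ at $0$. After rescaling all variables by $t^{1/2}$, we obtain
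\begin{equation}\label{T}
D_\alpha=\det(I-\gamma\mathcal T)_{L^2(B)},\qquad\mathcal T(z,z')=\frac{e^{-\phi(z)}}{(2\pi i)^2}\int_A\frac{e^{\phi(w)}\,dw}{(w-z)(w-z')}.
\end{equation}
Let $E_{ij}$ be the matrix units and $\sigma_j$ the Pauli matrices. The $+$ side of a contour is its left side.

\begin{rhp}\label{rhp}
Find a bounded $2\times2$ matrix function $Y$, analytic off $A\cup B$, such that $Y(\infty)=I$ and $Y_+=Y_-J$, where
\[
J=I+e^{\phi}E_{12}\quad\text{on }A,\qquad J=I-\gamma e^{-\phi}E_{21}\quad\text{on }B.
\]
\end{rhp}

Write $J=I-2\pi i\,\mathbf f\mathbf g^T$, with $\mathbf g=e_2$ on $A$ and $\mathbf g=e_1$ on $B$. The integrable operator with kernel $\mathbf f(z)^T\mathbf g(z')/(z-z')$ has vanishing diagonal blocks, and the product of its other two blocks is $\gamma\mathcal T$. So its Fredholm determinant is $D_\alpha$. By the theory of integrable operators \cite{DIZ}, $Y$ exists if and only if $D_\alpha\ne0$, and the resolvent kernel is then
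\begin{equation}\label{resolvent}
\mathsf R(z,z')=\frac{\mathbf g(z')^TY(z')^{-1}Y(z)\mathbf f(z)}{z-z'}.
\end{equation}
By \eqref{prob}, $Y$ exists for $\gamma<1$.

Since $J-I$ vanishes to all orders at $0$ and $\infty$, the function $Y$ has differentiable asymptotic power series at both points. We write $\Res$ for the sum of the residues of such series at $0$ and $\infty$. The following identity is a form of the one in \cite{ILP}.

\begin{proposition}\label{prop:diff}
For $0<\gamma<1$ and any derivative $\delta$ with respect to $(t,\gamma)$,
\begin{equation}\label{diff}
\delta\ln D_\alpha=\Res\tfrac12\phi'\tr(\sigma_3Y^{-1}\delta Y).
\end{equation}
The formula remains true if $Y$ is multiplied on the left by an invertible matrix depending only on the parameters.
\end{proposition}

\begin{proof}
Let $j(z)$ be the nonzero entry of $J-I$. By \eqref{resolvent},
\[
\delta\ln D_\alpha=-\int\mathsf R(z,z)\,\delta\ln j\,dz=\frac1{2\pi i}\int\tr(Y_-^{-1}Y_-'\,\delta J\,J^{-1})\,dz .
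\]
The function $Ye^{\phi\sigma_3/2}$ has constant jumps, so $\mathcal A=Y'Y^{-1}+\frac12\phi'Y\sigma_3Y^{-1}$ has none. Since $\tr(\sigma_3\delta JJ^{-1})=0$, the last integrand is the jump of $\tr(\mathcal A\,\delta Y\,Y^{-1})$. By Cauchy's theorem, $\delta\ln D_\alpha=\Res\tr(\mathcal A\,\delta YY^{-1})$. The term $\tr(Y'Y^{-1}\delta YY^{-1})$ is bounded at $0$ and is $O(z^{-2})$ at $\infty$, so it has no residues. The normalization of $Y(\infty)$ was not used.
\end{proof}

\section{The $g$-function}\label{sec:g}

\subsection{The curve and its differential identities}

\begin{lemma}\label{lem:curve}
For small $\epsilon$ there are numbers $p_c<p_0$, analytic in $\epsilon$ and equal to $2^{-1/6}$ and $1$ at $\epsilon=0$, with the following properties.
\begin{itemize}
\item[\rm(i)] For $p_c<p<p_0$, $Q$ has two distinct zeros $a,b\in\HH$. At $p_0$ they coincide. At $p_c$ one of them, say $b$, reaches a point $z_1>0$.
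\item[\rm(ii)] As $p$ goes from $p_c$ to $p_0$, $v$ decreases from a value $v_c$ to $0$ and $k$ increases from $0$. Moreover $dv/dk=-\Delta$.
\item[\rm(iii)] Near $p_0$, the quantities $p$, $a+b$ and $t(a-b)^2/v\neq0$ are analytic in $(v/t,\epsilon)$. Near $p_c$, the quantities $p$, $a$, $b+\bar b$ and $t(b-\bar b)^2/k\ne0$ are analytic in $(k/t,\epsilon)$.
\end{itemize}
In particular $v\asymp t|a-b|^2$, $k\asymp t|b-\bar b|^2$ and $t\asymp k+v$, uniformly in $p$.
\end{lemma}

\begin{proof}
For $\epsilon=0$,
\[
p^{-4}Q(px)=x^4-2x^3+3x^2+p^{-6}(1-2x).
\]
A multiple zero must satisfy $x(x-1)(x^2-x+1)=0$, which forces $p^{-6}\in\{1,2\}$. At these values the polynomial is $(x^2-x+1)^2$ and $(x-1)^2(x^2+2)$. In between, the zeros are therefore simple and nonreal. Since $1-2x\ne0$ at the double zeros, the squared difference of each colliding pair vanishes to first order in $p$. For small $\epsilon$, let $-p_0$ be the real zero of $\phi'$, so that $Q$ is a square at $p_0$, and define $p_c$ by the implicit function theorem. This proves (i).

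The function $h'-\phi'$ is analytic at $0$ and is $O(z^{-2})$ at $\infty$. Hence $2v$ is the clockwise integral of $h'$ around the upper cut. This period is real, so $k$ does not depend on the path, the cut or the labelling of $a,b$. From the definition of $Q$,
\begin{equation}\label{dp}
\partial_ph'=\frac{tU''(-p)}{4\sqrt Q},\qquad U''(-p)>0 .
\end{equation}
Moving $a,b$ to the imaginary axis by an automorphism of $\HH$ gives the classical values
\[
\omega:=\int_\R\frac{dx}{\sqrt Q}=\frac{4\mathrm K(\varkappa)}{|a-\bar b|},\qquad\Im\int_1^b\frac{dz}{\sqrt Q}=\frac{\mathrm K(\sqrt{1-\varkappa^2})}{|a-\bar b|}.
\]
This proves (ii). Finally, $v/t$ near $p_0$ and $k/t$ near $p_c$ are contour integrals around a colliding pair. They are analytic in $(p,\epsilon)$ and vanish to first order at the endpoint, which gives (iii).
\end{proof}

Let $\Gamma$ be a simple arc, symmetric under conjugation, running through $\bar a,\bar b,b,a$ in this order. It consists of the two cuts and of a middle arc that crosses the positive axis. Let $g$ be the primitive of $h'-\phi'$ on $\overline{\mathbb C}\setminus\Gamma$ that is real on $\R$ and for which $h=\phi+g$ satisfies $\Re h(a)=0$. Then
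\begin{equation}\label{hjump}
h_++h_-=\pm2\pi ik\ \text{ on the upper/lower cut},\qquad h_+-h_-=-2v\ \text{ on the middle arc}.
\end{equation}
Define the antisymmetric form $\langle\chi,f\rangle=-\frac1{2\pi i}\oint\chi'f\,dz$, taken over a counterclockwise loop close to $\Gamma$. For example, $\langle\phi,g\rangle=\Res\phi'g$.

\begin{lemma}\label{lem:W0}
We have $W_0=\frac14\langle\phi,g\rangle-\frac12kv$. For any variation of $(t,\rho,\alpha,v)$,
\begin{equation}\label{dW}
\delta W_0=\tfrac12\langle\delta\phi,g\rangle-k\,\delta v=\tfrac12\langle\phi,\delta g\rangle-v\,\delta k .
\end{equation}
Moreover $\partial_tk>0$ at fixed $\rho,\alpha,v$.
\end{lemma}

\begin{proof}
By Cauchy's theorem, $\langle\phi,\delta\phi\rangle=\langle g,\delta g\rangle=0$. Collapse the loop onto $\Gamma$, and use \eqref{hjump} together with $\int_b^ah_+'=v=-\int_{\bar a}^{\bar b}h_+'$ and $\int_{\bar b}^bh'=2\pi ik$. This gives
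\[
\langle\phi,\delta g\rangle-\langle\delta\phi,g\rangle=\langle h,\delta h\rangle=2(v\,\delta k-k\,\delta v).
\]
So $\frac14\langle\phi,g\rangle-\frac12kv$ satisfies \eqref{dW}. It vanishes at $v=0$, where $g$ is constant, and its $v$-derivative is $-k$. It is therefore $W_0$.

By \eqref{dp}, $\partial_vg'=-2/(\omega\sqrt Q)$. We also have $Q(0)=p^{-2}$ and $Q=z^4-2(p+\hat\rho)z^3+\cdots$. Comparing mixed derivatives in \eqref{dW}, we find
\[
\partial_tk=-\frac12\langle\partial_t\phi,\partial_vg\rangle=-\frac1\omega\Res\frac{\partial_t\phi}{\sqrt Q}=\frac{3p}{4\omega}>0.\qedhere
\]
\end{proof}

\subsection{The two ends of the family}

\begin{lemma}\label{lem:ends}
\begin{itemize}
\item[\rm(i)] If $v=o(t^{1/4})$, then $\Theta\to1$ and $\mathcal W_\alpha$ equals the right side of \eqref{anchor} up to $o(1)$.
\item[\rm(ii)] Uniformly for $0<k\le\ln t$,
\begin{align*}
v&=v_c-k\ln(X/k)-k+o(1),\\
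W_0+kv&=W_0(v_c)+kv_c-\tfrac12k^2\ln(X/k)-\tfrac34k^2+o(1),\\
W_1&=C_0+\zeta'(-1)-\tfrac1{12}\ln(kt)+o(1).
\end{align*}
\item[\rm(iii)] $v_c=v_*-\alpha\ln\Xi+O(t^{-1/2})$ and $W_0(v_c)=W_*+O(t^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At $v=0$, $a=b$ is the critical point $z_*=e^{i\pi/3}+O(t^{-1/2})$ of $\phi$, where $\phi''=\frac32t+O(t^{1/2})$. Hence $k(0)=\frac1\pi\Im\phi(z_*)=k_*+O(t^{-1/2})$. Up to factors $1+O(t^{-1/2}+v/t)$, we have
\[
v=\frac\pi8\cdot\frac{3t}2|a-b|^2,\qquad\frac{16}{\varkappa^2}=\frac{9t}{2\nu},\qquad|q'(a)q'(b)|=\Big(\frac{3t}2\Big)^4|a-b|^2.
\]
Thus $W_1=2\zeta'(-1)-\frac16\ln\nu+o(1)$ and
\[
\partial_v^2W_0=\frac1\Delta=\frac1{2\pi^2}\ln\frac{9t}{2\nu}+O\Big(t^{-\frac12}+\frac vt\ln\frac tv\Big).
\]
Integrating twice, we get $W_0=-k_*v+\nu^2(\ln\frac{9t}{2\nu}+\frac32)+o(1)$. Since $\Delta\to0$, Poisson summation gives $\Theta\to1$.

(ii) For $\epsilon=0$ and $p=p_c$ we have $a=i\sqrt2p$, $z_1=p$ and $q=t^2(z^2-p^2)^2(z^2+2p^2)/(4z^4)$. Hence, for small $\epsilon$ and $p=p_c$, the numbers $\sigma=|h''(z_1)|$ and $\lambda=|a-\bar a|/(4|a-z_1|^2)$ satisfy
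\begin{equation}\label{X}
\sigma/\lambda^2=X\big(1+O(t^{-1/2})\big).
\end{equation}
For $k\le\ln t$, the following hold up to factors $1+O(t^{-1/3})$:
\[
\sigma|b-\bar b|^2=16k,\quad1-\varkappa^2=4\lambda|b-\bar b|,\quad|q'(b)|=\sigma^2|b-\bar b|,\quad|q'(a)||a-\bar a|^3=9\cdot2^{\frac43}t^2.
\]
This gives the formula for $W_1$, and also $\Delta=\ln(X/k)+O(t^{-1/3})$. The other two formulas follow by integrating $dv/dk=-\Delta$ and $d(W_0+kv)/dk=v$.

(iii) At $p=p_c$ we have $h_++h_-=0$ on all of $\Gamma$, $v_c=h_-(z_1)$ and $W_0(v_c)=\frac14\langle\phi,g\rangle$. The proof of \eqref{dW} applies with $k=0$. Both $v_c/t$ and $W_0(v_c)/t^2$ are analytic in $\epsilon$, so it suffices to find their Taylor coefficients. For $\alpha=0$,
\[
h=\frac t{4z}\big(z^2-2\ell z+2^{\frac23}\big)^{\frac32},\qquad\ell=\frac23\hat\rho,\qquad z_1=\frac14\Big(\ell+\sqrt{\ell^2+2^{11/3}}\Big).
\]
Evaluating at $z_1$ and expanding at $0$ and $\infty$ gives the terms of $v_*$ and $W_*$ that do not involve $\alpha$. It also gives
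\[
\partial_\alpha W_0(v_c)=\tfrac12\big(g(\infty)-g(0)\big)=\tfrac3{16}t\,(2^{\frac13}-\ell)^2.
\]
At $\epsilon=0$ put $z=\frac p{\sqrt2}(y-y^{-1})$, so that $z=\infty,0$ correspond to $y=\infty,-1$. Then
\[
\partial_\alpha h=-\ln\frac{y(y+1)}{y-1}.
\]
Indeed, this function is odd under $y\mapsto-1/y$ and differs from $-\ln z$ by a bounded analytic function off $\Gamma$, and these properties determine it. It follows that $\partial_\alpha^2W_0(v_c)=-\ln2$. Taking $y=\sqrt{2+\sqrt3}$, which corresponds to $z_1$, we get $\partial_\alpha v_c=-\ln\Xi$.
\end{proof}

\subsection{Steepest descent paths}

The function $u=\Im h-\pi k$ changes sign across the upper cut. So $|u|$ is continuous and subharmonic in $\HH$ and does not depend on the cut. Let $Z\subset\HH$ be its zero set.

\begin{lemma}\label{lem:Z}
Let $k>|\alpha|$. After interchanging $a$ and $b$ if necessary, $Z$ consists of five arcs: one from $b$ to $a$, two from $b$ to $0^+$ and $+\infty$, and two from $a$ to $0^-$ and $i\infty$. Here $0^\pm$ means that the arc reaches $0$ tangentially to $\R_\pm$. The length of $Z$ in any disc is at most an absolute constant times the radius.
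\end{lemma}

\begin{proof}
The set $Z$ is smooth except at $a$ and $b$, at each of which three arcs meet. On $\R\setminus\{0\}$, $u$ equals $-\pi k$ or $-\pi(k+\alpha)$, which are negative. Since $h\sim-t/(2z)$ at $0$ and $h\sim tz^2/4$ at $\infty$, the set $Z$ has exactly four ends, in the cyclic order $0^-,0^+,+\infty,i\infty$. By the maximum principle it contains no closed curve. There are six half-edges at $a$ and $b$, so exactly one arc joins $a$ to $b$, and the other four go to the four ends. Take the first arc as the cut.

Consider the component of $\HH\setminus Z$ adjacent to the positive axis. Its boundary in $Z$ runs from $0^+$ to $+\infty$ with the component on its right, and $\Re h$ increases along it. If this boundary contained the cut, the clockwise period of $h'$ would be negative. That is impossible because $v>0$. Hence a single vertex, which we call $b$, is joined to both $0^+$ and $+\infty$.

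Between two consecutive zeros of $u^2$ on a line with direction $e$, there is a point where $\Im(e^2q)=0$. This is a polynomial equation of bounded degree, so almost every line meets $Z$ a bounded number of times. Crofton's formula gives the bound on the length.
\end{proof}

\section{Asymptotic analysis of the RH problem for integer $k$}\label{sec:int}

For an integer $n\geq1$, let $v_n=v_n(t)$ be the value of $v$ at which $k=n$, and put
\[
E(t,n)=\big(\ln D_\alpha-W_0-W_1\big)\big|_{v=v_n}.
\]
This section is devoted to the following result.

\begin{proposition}\label{prop:E}
If $v_n\to\infty$ and $n^2/\ln t\to\infty$, then $E(t,n)\to0$.
\end{proposition}

Fix $n$ and $\rho$. By Lemmas \ref{lem:curve} and \ref{lem:W0}, $v=v_n(t)$ increases with $t$. Let $\delta=d/d\ln(tv)$ along this curve, so that $\delta\ln t$ and $\delta\ln v$ lie in $[0,1]$. We shall prove that
\begin{equation}\label{dE}
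\delta E=O\big(\min(n,v)^{-2}\big)
\end{equation}
whenever $\min(n,v)$ is large. All implied constants are independent of $n$ and $t$.

\subsection{First transformation: $Y\to S$}

Take the cuts in $Z\cup\bar Z$. Let $\Omega$ be the region around the positive axis bounded by the arcs from $b,\bar b$ to $0^+$ and $+\infty$, and draw the middle arc of $\Gamma$ in $\Omega$. Deform $A$ and $B$ so that both run along $\Gamma$ and continue along $Z\cup\bar Z$, to $\pm i\infty$ and to $0^-$ respectively. On $\Gamma$ the jump of $Y$ becomes
\[
\begin{pmatrix}e^{-v}&e^\phi\\-\gamma e^{-\phi}&1\end{pmatrix}=(I-\gamma e^{v-\phi}E_{21})\,e^{-v\sigma_3}\,(I+e^{v+\phi}E_{12}).
\]
Let $\mathcal L=I-e^{v+\phi}E_{12}$ in the part of $\Omega$ to the left of $\Gamma$, let $\mathcal L=I-\gamma e^{v-\phi}E_{21}$ in the part to the right, and let $\mathcal L=I$ elsewhere. At $0$ and $\infty$, $\mathcal L-I$ vanishes to all orders. Define
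\[
S=Y_0\,Y\mathcal L\,e^{-(g-\pi in)\sigma_3/2},
\]
where the constant diagonal matrix $Y_0$ is chosen so that $S(\infty)=I$.

For a branch point $c\in\{a,b,\bar a,\bar b\}$ put $\xi_c(z)=\int_c^zh'$. By \eqref{hjump}, $S$ has no jump on the middle arc. Its jumps in $\HH$ are
\begin{equation}\label{JS}
\begin{gathered}
I+e^{\xi_b}E_{12}\ \text{ on }(0^+,b),\qquad I-\gamma e^{-\xi_b}E_{21}\ \text{ on }(+\infty,b),\qquad
\begin{pmatrix}e^{-\xi_{b,+}}&1\\-\gamma&e^{\xi_{a,+}}\end{pmatrix}\text{ on }(b,a),\\
I+e^{\xi_a}E_{12}\ \text{ on }(a,i\infty),\qquad I-\gamma e^{-\xi_a}E_{21}\ \text{ on }(a,0^-),
\end{gathered}
\end{equation}
each arc being oriented from its first point to its second. Since $n$ is an integer, the jumps on $\bar Z$ are given by the same formulas with $\bar a,\bar b$ in place of $a,b$ and with the order of the two points reversed. Every exponential in \eqref{JS} equals $e^{-\psi}$, where $\psi=\int|h'||dz|$ is taken along the arc from a branch point.

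Let $r_c$ be a small fixed multiple of the distance from $c$ to the nearest other branch point. Let $\mathbb D_c$ be the disc with centre $c$ and radius $r_c$, and put
\[
\Lambda_c=tr_c^2,\qquad r=\min_cr_c,\qquad\Lambda=tr^2\asymp\min(n,v).
\]
We have $\delta\epsilon=O(t^{-1/2})=O(r)$, so Lemma \ref{lem:curve}(iii) gives $\delta c=O(r_c)$ and $\delta p=O(1)$. On $\partial\mathbb D_c$ it follows that
\begin{equation}\label{circ}
|\xi_c|\asymp\Lambda_c,\qquad|\xi_c|\le v/2,\qquad\delta\xi_c=O(\Lambda_c),\qquad h'=O(\Lambda_c/r_c).
\end{equation}
Let $d(z)$ be the distance from $z$ to the set of branch points. We have $|h'|\gtrsim t\,d(z)$ near that set, $|h'|\asymp t|z|^{-2}$ near $0$, and $|h'|\asymp t|z|$ near $\infty$. Outside the discs $\delta h'=O(|h'|)$, except near $-p$, where $\delta h'=O(t)$. Hence, on the arcs outside the discs,
\begin{equation}\label{arcs}
\psi\gtrsim\frac{t\,d(z)^2}{\min(1,|z|)}\gtrsim\Lambda,\qquad\delta\psi=O(\psi),\qquad h'e^{-\psi/2}=O(1/r).
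\end{equation}
On the cuts we also have $1-\gamma=e^{-v}\le e^{-\psi}$.

\subsection{Global and local parametrices}

Put $e_a=e_{\bar b}=1$, $e_b=e_{\bar a}=-1$, and
\[
N=\beta^{\sigma_2},\qquad\beta(z)=\prod_c(z-c)^{e_c/4},\qquad\beta(\infty)=1 .
\]
Then $N_+=N_-\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on both cuts. Branch points that collide have opposite exponents, so $\beta^{\pm1}$ and $\delta\ln\beta$ are uniformly bounded outside the discs.

In $\mathbb D_c$, the function $Se^{\xi_c\sigma_3/2}$ has three constant jumps: $I+E_{12}$, $I-\gamma E_{21}$, and their product on the cut. If $\gamma$ is replaced by $1$, this is the Airy model problem, as in \cite{DZ}. It is solved in the conformal coordinate $\xi=\xi_c$ by a solution $\Phi$ of Airy's equation in the form
\[
\frac{d\Phi}{d\xi}=\frac12\xi^{e_c\sigma_2/6}\sigma_3\,\xi^{-e_c\sigma_2/6}\,\Phi,\qquad
\Phi\sim\xi^{e_c\sigma_2/6}\Big(I+\frac{\mathsf A_1}\xi+\frac{\mathsf A_2}{\xi^2}+\cdots\Big)e^{\xi\sigma_3/2}.
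\]
Substituting the series in the equation shows that
\begin{equation}\label{A1}
\mathsf A_1=-\tfrac1{36}(\sigma_3+6ie_c\sigma_1),\qquad\mathsf A_2\sigma_2=\sigma_2\mathsf A_2 .
\end{equation}
To obtain the exact jumps for $\gamma<1$, multiply $\Phi$ on the right by $I\pm e^{-v}E_{21}$, with the appropriate sign, in the sector between the cut and the arc with the lower triangular jump. Call the result $\tilde\Phi$. The prefactor $N\xi_c^{-e_c\sigma_2/6}$ is analytic in $\mathbb D_c$, and we set
\[
P_c=N\xi_c^{-e_c\sigma_2/6}\,\tilde\Phi\,e^{-\xi_c\sigma_3/2}.
\]
By \eqref{circ}, the correction from $\Phi$ to $\tilde\Phi$ changes $P_cN^{-1}$ by $O(e^{-v/2})$ on $\partial\mathbb D_c$. Therefore, on this circle,
\begin{equation}\label{match}
P_cN^{-1}=I+J_1+J_2+O(\Lambda_c^{-3}),\qquad J_m=N\mathsf A_mN^{-1}\xi_c^{-m}=O(\Lambda_c^{-m}),
\end{equation}
and the same bounds hold after applying $\delta$.

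\subsection{Final transformation}

Let $R=SP_c^{-1}$ in $\mathbb D_c$ and $R=SN^{-1}$ outside the discs. Its jump $J_R$ is supported on the contour $\Sigma_R$ formed by the four circles, oriented clockwise, and the arcs outside them. When applying $\delta$ we keep $\Sigma_R$ fixed, which is allowed because the jumps of $Y$ are analytic.

By Lemma \ref{lem:Z} and David's theorem \cite{Da}, the Cauchy operator $\mathcal C_-$ is bounded on $L^2(\Sigma_R)$ uniformly in the parameters. Put $J_1=0$ off the circles. Since $\Lambda_c/\Lambda=(r_c/r)^2$, the estimates \eqref{arcs} and \eqref{match} give
\begin{gather*}
\|J_R-I\|_\infty+\|\delta J_R\|_\infty=O(\Lambda^{-1}),\qquad\|J_1\|_2+\|\delta J_1\|_2=O(r^{\frac12}\Lambda^{-1}),\\
\|J_R-I-J_1\|_2+\|\delta(J_R-J_1)\|_2=O(r^{\frac12}\Lambda^{-2}).
\end{gather*}
The equation $R_-=I+\mathcal C_-(R_-(J_R-I))$, its $\delta$-derivative and the identity $\det R=1$ now imply
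\begin{equation}\label{Rest}
\|R_-^{\pm1}-I\|_2+\|\delta R_-\|_2=O(r^{\frac12}\Lambda^{-1}),\qquad\|\delta R_--\mathcal C_-\delta J_1\|_2=O(r^{\frac12}\Lambda^{-2}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:E}}

The matrix $L=\frac12h'N\sigma_3N^{-1}$ is rational, with poles only at $0$ and $\infty$. Insert the transformations in \eqref{diff}. We have $\tr(\sigma_3N^{-1}\delta N)=0$, and replacing $\phi'$ by $h'$ does not change the residues. Since $\delta k=0$, \eqref{dW} gives
\[
\delta\ln D_\alpha=\delta W_0+\Res\tr(LR^{-1}\delta R).
\]
Put $H=J_RLJ_R^{-1}-L$. By Cauchy's theorem,
\begin{equation}\label{two}
\Res\tr(LR^{-1}\delta R)=\frac1{2\pi i}\int_{\Sigma_R}\tr(HR_-^{-1}\delta R_-)\,dz+\frac1{2\pi i}\int_{\Sigma_R}\tr(LJ_R^{-1}\delta J_R)\,dz .
\end{equation}
Call a matrix even if it commutes with $\sigma_2$, and odd if it anticommutes with $\sigma_2$. Odd matrices have trace zero. By \eqref{A1}, $L$ and $J_1$ are odd and $J_2$ is even. From \eqref{circ}, \eqref{arcs} and \eqref{match},
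\[
\|H\|_\infty=O(r^{-1}),\qquad\|H\|_2=O(r^{-\frac12}),\qquad\|H-[J_1,L]\|_2=O(r^{-\frac12}\Lambda^{-1}).
\]
By \eqref{Rest}, the first integral in \eqref{two} is $\int\tr([J_1,L]\,\mathcal C_-\delta J_1)\,dz+O(\Lambda^{-2})$, and this trace vanishes by parity.

In the second integral the arcs contribute an amount exponentially small in $\Lambda$. On the circles, $\tr(L(\delta J_2-J_1\delta J_1))=0$ by parity. Hence
\[
\delta\ln D_\alpha=\delta W_0-\sum_c\Res_{z=c}\tr(L\,\delta J_1)+O(\Lambda^{-2}).
\]
By \eqref{A1},
\[
-\tr(L\,\delta J_1)=\frac{\xi_c'}{\xi_c}\Big(\frac{e_c}3\,\delta\ln\beta-\frac1{36}\,\delta\ln\xi_c\Big).
\]
Write $\xi_c=m_c(z-c)^{3/2}(1+\tilde m_c(z-c)+\cdots)$, where $m_c^2=\frac49q'(c)$. The terms containing $\tilde m_c$ cancel in the residue at $c$, which equals
\[
-\frac1{24}\,\delta\ln m_c-\frac18\sum_{c'\ne c}\frac{e_ce_{c'}\,\delta c'}{c-c'} .
\]
The sum over $c$ is
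\[
\delta\Big(-\frac1{24}\ln|q'(a)q'(b)|+\frac18\ln\frac{|a-\bar b|^2}{|a-b|^2|a-\bar a||b-\bar b|}\Big).
\]
This is $\delta W_1$, because $1-\varkappa^2=|a-\bar a||b-\bar b|/|a-\bar b|^2$. We have proved \eqref{dE}.

Now fix a large number $M$. Starting from $t$, follow the curve $k=n$ downwards to the point $t_1$ where $v_n(t_1)=M$. On the part of the curve where $v\le n$, the parameter $t$ is comparable to $n$ by Lemma \ref{lem:curve}, so $\ln t$ varies there by $O(1)$. Integrating \eqref{dE}, we get
\[
|E(t,n)-E(t_1,n)|\lesssim M^{-2}+n^{-2}\ln t .
\]
As $n\to\infty$ we have $t_1\to\infty$, and $E(t_1,n)\to\mathcal G(M)$ by \eqref{anchor} and Lemma \ref{lem:ends}(i). Letting $M\to\infty$ finishes the proof. \qed

\section{Asymptotic analysis of the RH problem for $\gamma=1$}\label{sec:one}

\begin{proposition}\label{prop:Pn}
For large $t$ we have $P_0>0$ and, uniformly for $0\le n\le(\ln t)^{3/4}$,
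\[
P_n/P_0=(2\pi)^{-\frac n2}G(n+1)X^{-\frac{n^2}2}e^{nv_c}\,(1+o(1)).
\]
\end{proposition}

\begin{proof}
Take $\gamma=1$ and $p=p_c$. For $\epsilon=0$ we have $h=t(z^2+2p^2)^{3/2}/(4z)$. As $x$ runs over $(0,27p^4)$, the root in $\HH$ of $(y+2p^2)^3=xy$ moves from $-2p^2$ to $p^2$. Its square root traces an arc from $a$ to $z_1$ on which $h_+$ decreases from $0$ to $-v_c$. Let $\Gamma$ consist of this arc and its conjugate. On the imaginary axis above $a$ we have $h<0$. On the mirror image of the arc in the imaginary axis, and on $[-p,0)$, we have $h>0$.

These inequalities are strict away from $a$ and $\bar a$. So, for all small $\epsilon$, we can deform $A$ and $B$ to contours that coincide on an arc $\Gamma$ passing slightly to the right of $z_1$, in such a way that $\Re h_+<0$ on $\Gamma$, $\Re h<0$ on the rest of $A$, and $\Re h>0$ on the rest of $B$. The function $S=Y_0Ye^{-g\sigma_3/2}$, normalized at $\infty$, has the jump $\left(\begin{smallmatrix}0&1\\-1&e^{h_+}\end{smallmatrix}\right)$ on $\Gamma$. Its other jumps are exponentially close to $I$ away from $a,\bar a$. Use the Airy parametrices of Section \ref{sec:int} in small fixed discs around these two points. The resulting small-norm problem shows that $Y$ exists, so $P_0>0$, and that outside the discs
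\begin{equation}\label{S0}
S=\big(I+O(t^{-1})\big)e^{i\vartheta\sigma_2},\qquad e^{i\vartheta(z)}=\Big(\frac{z-a}{z-\bar a}\Big)^{\frac14}.
\end{equation}

By \eqref{T}, $D_\alpha(v)=P_0\det(I+e^{-v}\mathcal T(I-\mathcal T)^{-1})$. The operator $\mathcal T(I-\mathcal T)^{-1}$ is the $B\times B$ block of \eqref{resolvent}. Expanding the determinant in $e^{-v}$, we obtain
\[
\frac{P_n}{P_0}=\frac1{(2\pi i)^nn!}\int_{B^n}\det\big[\kappa(z_i,z_j)\big]\prod_{i=1}^ne^{-h(z_i)}dz_i,\qquad\kappa(z,z')=\frac{(S(z')^{-1}S(z))_{12}}{z-z'} .
\]
The kernel $\kappa$ involves only the second column of $S$, which is analytic to the left of $A$. We may therefore move $B$ so that it passes to the left of $\Gamma$ and of the discs, and follows the steepest descent path of $e^{-h}$ through $z_1$. On the new contour, $\kappa=O(1)$ and
\[
-\Re h\le v_c-\eta\,t\,\frac{|z-z_1|^2}{|z|}
\]
for some $\eta>0$. By Hadamard's inequality, the region where $|z_i-z_1|\gtrsim t^{-2/5}$ for some $i$ contributes $O(e^{nv_c-\eta't^{1/5}})$ with $\eta'>0$. This is negligible, since $n^2\ln X=O((\ln t)^3)$.

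Near $z_1$ use the variable $\tau=-i\tan(\vartheta(z)-\vartheta(z_1))$. It satisfies $d\tau/dz=-i\lambda$ at $z_1$, so we may integrate over real $\tau$ with $|\tau|\le t^{-2/5}$. Since $z=\Re a-\Im a\,\cot2\vartheta$, we have
\[
\frac{\sin(\vartheta-\vartheta')}{z-z'}\sqrt{dz\,dz'}=\frac{i\sqrt{d\tau\,d\tau'}}{1-\tau\tau'} .
\]
By \eqref{S0}, after removing the factor $i$ the kernel becomes an analytic function $(1-\tau\tau')^{-1}+O(t^{-1})$ on a fixed bidisc. Its determinant at $\tau_1,\dots,\tau_n$ is $\prod_{i<j}(\tau_i-\tau_j)^2$ times the determinant of its double divided differences. By Cauchy's formula, these differences are $\delta_{ij}+O(e^{O(n)}t^{-2/5})$. The second determinant therefore tends to $1$.

Finally, \eqref{X} gives $-h=v_c-\frac12X\tau^2+O(t^{-1/5})$ for $|\tau|\le t^{-2/5}$. Thus
\[
\frac{P_n}{P_0}=(1+o(1))\frac{e^{nv_c}}{(2\pi)^nn!}\int_{\R^n}\prod_{i<j}(\tau_i-\tau_j)^2\prod_ie^{-X\tau_i^2/2}d\tau_i ,
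\]
and the Gaussian integral equals $(2\pi)^{n/2}\,n!\,G(n+1)X^{-n^2/2}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Interpolation between integer values of $k$}

For an integer $m$, consider the probability distribution
\[
\pi_i=\frac{P_{m+i}\,e^{-(m+i)v_m}}{D_\alpha(v_m)},\qquad i\in\mathbb Z,
\]
where $P_n=0$ for $n<0$.

\begin{lemma}\label{lem:interp}
Take a sequence of parameters along which $m\to\infty$, $v_m\to\infty$ and $E(t,m+j)\to0$ for every fixed $j\in\mathbb Z$. Then
\[
\ln D_\alpha=W_0+W_1+\ln\Theta+o(1)\qquad\text{uniformly for }v_{m+1}\le v\le v_m .
\]
If in addition $\Delta\to\infty$ at $v_m$, then $\pi_0\to1$.
\end{lemma}

\begin{proof}
Let $x=k-m$ stay bounded. By Lemma \ref{lem:curve}, the quantities $k$, $v$, $\varkappa$, $1-\varkappa^2$, $|a-b|$ and $|q'(a)q'(b)|$ then change only by factors $1+o(1)$. So $W_1$ changes by $o(1)$, and $\Delta$ changes by $o(\min(1,\Delta))$. From now on $\Delta$ denotes the value at $v_m$. Since $dv/dk=-\Delta$ and $dW_0/dv=-k$,
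\[
y:=v_m-v=x\Delta+o(\min(1,\Delta)),\qquad W_0(v)+mv=W_0(v_m)+mv_m+\tfrac12\Delta x^2+o(1).
\]
Put $\mathcal M(y)=\sum_i\pi_ie^{iy}$ and $y_j=v_m-v_{m+j}$. The hypothesis gives
\begin{equation}\label{mom}
\ln\mathcal M(y_j)=\tfrac12\Delta j^2+o(1)\qquad\text{for each }j\in\mathbb Z,
\end{equation}
and we must show that, for $0\le x\le1$,
\begin{equation}\label{goal}
\mathcal M(y)=(1+o(1))\,\frac{\sum_ie^{\Delta(ix-i^2/2)}}{\sum_ie^{-\Delta i^2/2}} .
\end{equation}
By passing to subsequences, we may assume that $\Delta$ has a limit in $[0,\infty]$.

\emph{The case $\Delta\to0$.} The convex function $\ln\mathcal M$ is $o(1)$ at the four asymptotically equidistant points $y_{-1},y_0,y_1,y_2$. It is therefore $o(1)$ on $[y_0,y_1]$. The right side of \eqref{goal} also tends to $1$.

\emph{The case $\Delta\to\Delta_0\in(0,\infty)$.} By \eqref{mom}, all exponential moments of $\pi$ are bounded. Along a subsequence, $\pi$ converges together with these moments to a distribution $\pi^*$ on $\mathbb Z$. The numbers $w_i=\pi^*_ie^{\Delta_0i^2/2}\ge0$ satisfy
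\[
\sum_iw_ie^{-\Delta_0(i-j)^2/2}=1\qquad\text{for all }j\in\mathbb Z .
\]
In particular $w_j\le1$. The Fourier series with coefficients $e^{-\Delta_0i^2/2}$ is positive by Poisson summation. By Wiener's lemma, convolution with this sequence is invertible on $\ell^\infty(\mathbb Z)$. Hence $w_i$ is constant, which gives \eqref{goal}.

\emph{The case $\Delta\to\infty$.} By \eqref{mom}, $\sum_{i\ge1}\pi_i\le e^{-y_1}\mathcal M(y_1)\to0$, and likewise $\sum_{i\le-1}\pi_i\to0$. So $\pi_0\to1$. The same argument at $m+1$ gives $\pi_1e^{y_1}=(1+o(1))\mathcal M(y_1)$, so $\pi_1=e^{-\Delta/2+o(1)}$. For $0\le y\le y_1$ we have
\[
\sum_{i<0}\pi_ie^{iy}\le\sum_{i<0}\pi_i=o(1),\qquad\sum_{i>1}\pi_ie^{iy}\le e^{y-y_1}\sum_{i>1}\pi_ie^{iy_1}=o(\pi_1e^y).
\]
Thus $\mathcal M(y)=(1+o(1))(1+e^{\Delta(x-1/2)})$, which is equivalent to \eqref{goal}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{hard}}

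We first determine $P_0$. Recall that, as $n\to\infty$,
\[
\ln G(n+1)=\tfrac12n^2\ln n-\tfrac34n^2+\tfrac n2\ln2\pi-\tfrac1{12}\ln n+\zeta'(-1)+o(1).
\]
Together with Proposition \ref{prop:Pn} and Lemma \ref{lem:ends}, this shows that
\begin{equation}\label{compare}
\ln\frac{P_ne^{-nv_n}}{P_0}=(W_0+W_1)\big|_{v=v_n}-\Big(W_*-\frac1{12}\ln t+C_0\Big)+o(1)
\end{equation}
whenever $n\to\infty$ and $n\le(\ln t)^{3/4}$. Take $m=\lceil(\ln t)^{2/3}\rceil$. By Proposition \ref{prop:E}, the hypothesis of Lemma \ref{lem:interp} holds, and $\Delta\to\infty$. Hence $\pi_0\to1$, and so
\[
\ln(P_me^{-mv_m})=(W_0+W_1)\big|_{v=v_m}+o(1).
\]
Comparison with \eqref{compare} gives
\begin{equation}\label{P0}
\ln P_0=W_*-\frac1{12}\ln t+C_0+o(1).
\end{equation}

Next let $v_m\le v\le\infty$, and write $\mu_j=\mu_j(\alpha)$. Since $\pi_0\to1$, the terms of \eqref{prob} with $n>m$ sum to $o(P_me^{-mv})$. By Proposition \ref{prop:Pn} and Lemma \ref{lem:ends}(iii),
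\begin{equation}\label{sum}
D_\alpha(v)=(1+o(1))\,P_0\sum_{n=0}^m\mu_0\cdots\mu_{n-1}e^{-nv}.
\end{equation}
For $j\le\ln t$ we have $\mu_{j+1}/\mu_j=O(t^{-1}\ln t)$. So the $n$-th elementary symmetric function of the numbers $\mu_j$, $0\le j\le\ln t$, is $(1+o(1))\mu_0\cdots\mu_{n-1}$, uniformly in $n$. By Lemma \ref{lem:ends}(ii) and Stirling's formula,
\begin{equation}\label{ratio}
\mu_ne^{-v_n}\asymp\sqrt{n/X},\qquad\mu_{n-1}e^{-v_n}\asymp\sqrt{X/n},\qquad1\le n\le m .
\end{equation}
In particular $\mu_me^{-v}\to0$. The sum in \eqref{sum} is therefore $(1+o(1))\prod_{0\le j\le\ln t}(1+e^{-v}\mu_j)$. Since $v_*-v_m\sim(\ln t)^{5/3}$, this and \eqref{P0} prove \eqref{hardb} in the range (b).

It remains to treat the range (a), in which $k\to\infty$ by Lemma \ref{lem:ends}(ii). If $n\to\infty$ and $n\le m$, then \eqref{sum} and \eqref{ratio} give $D_\alpha(v_n)=(1+o(1))P_ne^{-nv_n}$. So $E(t,n)\to0$ by \eqref{compare} and \eqref{P0}. For $n\ge m$ we have Proposition \ref{prop:E}. Thus $E(t,n)\to0$ whenever $n\to\infty$ and $v_n\to\infty$.

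Now take any sequence of parameters in the range (a). Along a subsequence, either $v$ is bounded or $v\to\infty$. In the first case, $\ln D_\alpha=\mathcal W_\alpha+o(1)$ by \eqref{anchor} and Lemma \ref{lem:ends}(i). In the second case $\mathcal G\to0$, and the same conclusion follows from Lemma \ref{lem:interp} applied at the integer $\lfloor k\rfloor$. This proves Theorem \ref{hard}.

Adding the cases $\alpha=\pm\frac12$ and using \eqref{fact} gives Theorem \ref{main}, with
\[
C=2C_0-\frac14\ln2=2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3 .
\]
\qed

\subsection{Proof of Corollary \ref{cor}}

The first statement follows from Theorem \ref{main}(a) and Lemma \ref{lem:ends}(i). By \eqref{fact}, the law of $\mathcal N(s)$ is the convolution of the laws $(P_n)$ for $\alpha=\pm\frac12$. By Proposition \ref{prop:Pn}, the convolution at $2n$ is dominated by the term $(n,n)$, and at $2n+1$ by the terms $(n,n+1)$ and $(n+1,n)$. Inserting \eqref{P0} and Lemma \ref{lem:ends}(iii) gives the two formulas. \qed

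\begin{thebibliography}{99}
\bibitem{BC} M. Bertola and M. Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann--Hilbert approach, Int. Math. Res. Not. (2012); arXiv:1005.4083.
\bibitem{BK} P. Bleher and A. Kuijlaars, Large $n$ limit of Gaussian random matrices with external source, part III, Comm. Math. Phys. 270 (2007).
\bibitem{BDE} G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A 33 (2000).
\bibitem{Bo} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, Duke Math. J. 166 (2017); arXiv:1502.03402.
\bibitem{BDIK1} T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, Comm. Math. Phys. 337 (2015).
\bibitem{BDIK2} T. Bothner, P. Deift, A. Its and I. Krasovsky, The sine process under the influence of a varying potential, J. Math. Phys. 59 (2018).
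\bibitem{BH} E. Br\'ezin and S. Hikami, Level spacing of random matrices in an external source, Phys. Rev. E 58 (1998).
\bibitem{CM} C. Charlier and P. Moreillon, On the generating function of the Pearcey process, arXiv:2107.01859.
\bibitem{Ch} L. Chekhov, Genus-one correction to multi-cut matrix model solutions, Theoret. and Math. Phys. 141 (2004).
\bibitem{DXZ1} D. Dai, S.-X. Xu and L. Zhang, Asymptotics of Fredholm determinant associated with the Pearcey kernel, Comm. Math. Phys. 382 (2021); arXiv:2002.06370.
\bibitem{DXZ2} D. Dai, S.-X. Xu and L. Zhang, On the deformed Pearcey determinant, Adv. Math. 400 (2022); arXiv:2007.12691.
\bibitem{DXZ3} D. Dai, S.-X. Xu and L. Zhang, Gap probability for the hard edge Pearcey process, Ann. Henri Poincar\'e 24 (2023); arXiv:2204.04625.
\bibitem{Da} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
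\bibitem{DIZ} P. Deift, A. Its and X. Zhou, A Riemann--Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, Ann. of Math. 146 (1997).
\bibitem{DZ} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, Comm. Pure Appl. Math. 48 (1995).
\bibitem{Gi} M. Girotti, Gap probabilities for the generalized Bessel process: a Riemann--Hilbert approach, arXiv:1309.7015.
\bibitem{ILP} A. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018).
\bibitem{KMW} A. Kuijlaars, A. Mart\'inez-Finkelshtein and F. Wielonsky, Non-intersecting squared Bessel paths: critical time and double scaling limit, Comm. Math. Phys. 308 (2011).
\bibitem{LW} K. Liechty and D. Wang, Nonintersecting Brownian bridges between reflecting or absorbing walls, Adv. Math. 309 (2017); arXiv:1608.08712.
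\bibitem{TW} C. Tracy and H. Widom, The Pearcey process, Comm. Math. Phys. 263 (2006).
\bibitem{YZ} L. Yao and L. Zhang, Asymptotics of the hard edge Pearcey determinant, arXiv:2209.12524.
\end{thebibliography}
\end{document}
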